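\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Rc}{\mathcal{R}_\gamma}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\wt}{\widetilde}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\title{Inversion without artifacts of a restricted ray transform on symmetric $m$-tensor fields in $\Rb^n$}
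\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We invert the normal operator of the ray transform with sources on a curve, acting on solenoidal symmetric $m$-tensor fields in $\Rb^n$, with no singular error term. Hyperplanes tangent to the curve are allowed. The inversion is exact when the Kirillov--Tuy condition holds at every covector. We also show that the usual almost everywhere form of this condition does not imply uniqueness. This answers a question of Krishnan and Mishra in the negative.
\end{abstract}

\section{Introduction}
Let $n\ge3$ and $m\ge0$. We write $S^m(V)$ for the symmetric $m$-tensors over $V$, and $\langle f,\om^m\rangle=f_{i_1\cdots i_m}\om^{i_1}\cdots\om^{i_m}$. For a curve $\gamma:I\to\Rb^n$ and a compactly supported symmetric $m$-tensor field $f$, set
\[
\Rc f(t,\om)=\int_\Rb\langle f(\gamma(t)+s\om),\om^m\rangle\,ds,\quad (t,\om)\in I\times\Sb^{n-1},\qquad \Nc=\Rc^*\Rc .
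\]
One has $f=f^s+dv$ with $\delta f^s=0$, where $d$ is the symmetrized derivative, $\delta$ is the divergence, and $f^s,v$ decay at infinity \cite{Sh}. Line integrals depend only on the solenoidal part $f^s$, and the problem is to recover it.

Vertgeim \cite{Ve} gave an inversion formula for curves that meet hyperplanes in sufficiently many points. Denisjuk \cite{De} introduced a weaker Kirillov--Tuy condition (Definition \ref{KT}) and gave a formula for $n=3$. Mishra \cite{Mi} treated $m=1$ in all dimensions. Krishnan and Mishra \cite{KM} asked for an inversion procedure under Denisjuk's condition for $n>3$ and general $m$.

The microlocal theory is due to Greenleaf and Uhlmann \cite{GU} for functions (see also \cite{FLU}), to Ramaseshan \cite{Ra} for vector fields in $\Rb^3$, and to Krishnan and Mishra \cite{KM} in general. The main theorem of \cite{KM} provides an operator $\Bc$ with
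\begin{equation}\label{old}
\Bc\Nc f=f^s+\mathcal Af+\text{smooth terms},\qquad \mathcal A\in I^{-1/2}(\Lambda).
\end{equation}
Here $\Lambda$ is a flowout generated by the hyperplanes tangent to $\gamma$, and $WF(f)$ must stay away from those hyperplanes. Singular error terms also appear in the later results for transverse and mixed ray transforms \cite{KMS,Th}. For functions in $\Rb^3$, Katsevich \cite{Ka} avoids artifacts by filtering $\Rc f$ before backprojection, so as to discard the tangential data. That option is not available when only $\Nc f$ is given.

We prove \eqref{old} with $\mathcal A=0$, and we allow $WF(f)$ to contain conormals of tangent hyperplanes, of any finite order of contact, in general position. If the Kirillov--Tuy condition holds at every covector, we also remove the smooth terms and all assumptions on $WF(f)$ and on tangencies, for $f\in L^2$. Finally, we show that Denisjuk's condition is not enough for any inversion procedure.

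In place of a symbolic parametrix we use the positivity of $\Nc$, together with a Sobolev weight that commutes with $\Rc$ to leading order. The scheme is modelled on the vector field method of Boas and Straube \cite{BS} for the $\bar\partial$-Neumann problem, and uses the elliptic regularization of Kohn and Nirenberg \cite{KN}.

The results are stated in \S\ref{s2}. The weight is constructed in \S\ref{s3}, and \S\ref{s4} treats the principal symbol. Microlocal inversion is proved in \S\ref{s5} and exact inversion in \S\ref{s6}. The counterexamples are in \S\ref{s7}.

\section{Preliminary definitions and statement of the main results}\label{s2}
Until \S\ref{s7}, $I$ is a finite disjoint union of compact intervals and circles, and $\gamma$ is smooth. We fix concentric open balls $B\Subset B'$ with $\gamma(I)\cap\overline{B'}=\emptyset$. The norm of $H^r$ is denoted by $\|\cdot\|_r$.

\subsection{Conditions on the curve and a choice of gauge}
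Put $L=\binom{n+m-2}{m}$. Vectors $v_1,\dots,v_L\in\xi^\perp$ are \emph{generic} if $v_1^m,\dots,v_L^m$ form a basis of $S^m(\xi^\perp)$.

\begin{definition}[\cite{De,KM}]\label{KT}
The curve satisfies the Kirillov--Tuy condition for $B$ if almost every hyperplane $H$ meeting $B$ contains points $a_1,\dots,a_L$ of the curve such that the vectors $x-a_j$ are generic for almost every $x\in H\cap B$.
\end{definition}

Given $x\in B'$ and $\xi\ne0$, consider the zeros of $t\mapsto\xi\cdot(\gamma(t)-x)$. A zero is \emph{transversal} if it is simple and lies in the interior $I^\circ$.

\begin{definition}
We say $(x,\xi)\in\Vc$ if there are transversal zeros $t_1,\dots,t_L$ for which the vectors $x-\gamma(t_j)$ are generic. The remaining zeros are arbitrary.

We say $(x,\xi)\in\Gc$ if no zero lies in $\partial I$, the multiple zeros $t_1,\dots,t_q$ have finite orders $k_j\ge2$, and the vectors
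\[
\gamma(t_j)-x,\ \gamma'(t_j),\ \dots,\ \gamma^{(k_j-2)}(t_j),\qquad 1\le j\le q,
\]
are all together linearly independent.
\end{definition}

The set $\Vc$ is open. If all $k_j=2$, the independence in $\Gc$ concerns only the directions from $x$ to the points of tangency. It is automatic when $q\le1$.

Let $\pi(\xi)$ be the orthogonal projection onto $S^m(\xi^\perp)$, so that $\widehat{f^s}=\pi\hat f$. Thus $\Delta^mf^s$ is obtained from $f$ by a differential operator. The potential $v$ is the convolution of $f$ with a kernel that is homogeneous of degree $1-n$ and smooth off the origin.

\begin{lemma}\label{gauge}
Fix $\varphi\in C_c^\infty(B')$ equal to $1$ near $\overline B$. For $f\in\Ec'(B)$ put $\wt f=f-d(\varphi v)$. Then $\supp\wt f\subset\supp\varphi$, $\Rc\wt f=\Rc f$, $(\wt f\,)^s=f^s$, and $\wt f-f^s$ is smooth. For all real $r,r'$,
\[
\|f^s\|_r\le\|\wt f\|_r\le C\|f^s\|_r,\qquad \|\delta\wt f\|_{r'}\le C\|f^s\|_r .
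\]
\end{lemma}
\begin{proof}
We may assume $m\ge1$ and that $B$ is centred at $0$. Since $\wt f=\varphi f^s-d\varphi\odot v$, it suffices to bound all derivatives of $f^s$ and $v$ on $\supp d\varphi$ by $C\|f^s\|_r$.

Outside $\overline B$ we have $\Delta^mf^s=0$, so the spherical means of $f^s$ are polynomials in the squared radius, of degree less than $m$. Take a radial bump $\phi$ in the unit ball with $\int\phi=1$ and $\int|y|^{2j}\phi=0$ for $0<j<m$. Near $x$, convolution with $\phi$, rescaled to radius $\frac12\operatorname{dist}(x,B)$, reproduces $f^s$. Hence
\[
|\partial^\alpha f^s(x)|\le C|x|^{-n/2}\|f^s\|_r
\]
outside any neighbourhood of $\overline B$. For such $x$ and $\om\cdot x>0$,
\[
\langle\partial^\alpha v(x),\om^{m-1}\rangle=\int_0^\infty\langle\partial^\alpha f^s(x+s\om),\om^m\rangle\,ds .
\]
Since $n\ge3$, this gives the bounds for $v$.
\end{proof}

\subsection{Statement of the main results}
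\begin{theorem}\label{T1}
Let $K\subset\Vc\cap\Gc$ be a closed conic subset of $\overline B\times(\Rb^n\setminus0)$. There is a linear operator $\Bc$, continuous from $H^{r+1}_{\rm loc}(B')$ to $H^r(\Rb^n)$ for every $r\in\Rb$, such that
\[
\Bc\Rc^*\Rc f-f^s\in C^\infty(\Rb^n)\qquad\text{for all }f\in\Ec'(B)\text{ with }WF(f)\subset K .
\]
\end{theorem}

For nondegenerate tangencies, the hypothesis $K\subset\Vc$ is also necessary.

\begin{proposition}\label{nec}
Let $(x_0,\xi_0)\in\Gc$, with $x_0\in B$ and all $k_j=2$. If the conclusion of Theorem \ref{T1} holds for a conic neighbourhood $K$ of $(x_0,\xi_0)$, then $(x_0,\xi_0)\in\Vc$.
\end{proposition}

Let $\mathcal H=H^{1/2}(B')+\Rc^*L^2(I\times\Sb^{n-1})$. This is a Hilbert space of fields on $B'$ under the quotient norm, and it contains $\Nc f$ for every $f\in L^2(B)$.

\begin{theorem}\label{T2}
Suppose that $\overline B\times(\Rb^n\setminus0)\subset\Vc$.
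\begin{enumerate}
\item[(a)] For all $r\in\Rb$ and $f\in\Ec'(B)$, we have $\|f^s\|_r\le C_r\|\Rc f\|_{r+1/2}$.
\item[(b)] There is a bounded operator $\Bc:\mathcal H\to H^{-1/2}(\Rb^n)$ such that
\[
\Bc\Rc^*\Rc f=f^s\qquad\text{for all }f\in\Ec'(B)\cap L^2 .
\]
\item[(c)] If also $\overline B\times(\Rb^n\setminus0)\subset\Gc$, then for every $r\in\Rb$ there is a bounded $\Bc:H^{r+1}(B')\to H^r(\Rb^n)$ with $\Bc\Nc f=f^s$ whenever $f\in\Ec'(B)$ and $\Nc f\in H^{r+1}(B')$.
\end{enumerate}
\end{theorem}

The hypothesis of Theorem \ref{T2} cannot be replaced by Definition \ref{KT}. Call a curve \emph{admissible} if it is a smoothly embedded compact arc whose number of intersections with a hyperplane is essentially bounded. Together with Definition \ref{KT}, this covers the standing assumptions of \cite{KM}.

\begin{theorem}\label{T3}
In each case below there are a ball $B$, a curve $\gamma$ disjoint from $\overline B$ that satisfies the Kirillov--Tuy condition for $B$, and a field $f\in\Ec'(B)$ with $\Rc f=0$ and $f^s\ne0$.
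\begin{enumerate}
\item[(a)] $n\ge3$, $m\ge2$: the curve is admissible and $f^s$ is not smooth.
\item[(b)] $n\ge5$, $m=2$: the curve is admissible and real analytic, and $f\in C_c^\infty(B)$.
\item[(c)] $n\ge4$, $m\ge3$: the curve is a finite union of lines, and $f\in C_c^\infty(B)$.
\end{enumerate}
\end{theorem}

Finite unions of lines are the model Kirillov--Tuy curves in \cite{KM}. So even for smooth fields, the question in \cite{KM} has a negative answer for all $n\ge4$ and $m\ge2$, except possibly $(n,m)=(4,2)$.

\begin{remark}
In \cite{KM}, the set $K$ consists of covectors all of whose zeros are transversal. It is described there by requiring any $n-1$ of the $L$ directions to be independent, but the ellipticity proof uses that they are generic. Six generators of a round cone show that these conditions differ already for $(n,m)=(4,2)$. With the generic reading, such a $K$ lies in $\Vc\cap\Gc$. On it $\mathcal Af$ is smooth anyway, since $\Lambda$ involves only tangent hyperplanes. The new content of Theorem \ref{T1} is therefore at the tangent hyperplanes, where the parametrices of \cite{GU,KM} leave a singular error.
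\end{remark}

\begin{remark}
Three points remain open here. We do not decide the smooth case $(n,m)=(4,2)$. We do not know whether $\Gc$ can be dropped from Theorem \ref{T1} and Theorem \ref{T2}(c). We do not claim that $\Bc$ is a paired Lagrangian operator.
\end{remark}

\section{Microlocal properties of $\Rc$}\label{s3}
For $a\notin\supp u$ let $D_au(\om)=\int_0^\infty\langle u(a+s\om),\om^m\rangle ds$, and put $Du(t,\cdot)=D_{\gamma(t)}u$. If $u$ is supported in $B'$, then
\[
\Rc u(t,\om)=Du(t,\om)+(-1)^mDu(t,-\om),
\]
and a fixed smooth cutoff separates the two terms. In particular $\Nc=2D^*D$ on $B'$.

Let $U$ multiply spherical harmonics of degree $k$ by $i^{-k}$. It is unitary on all Sobolev spaces in $(t,\om)$. Put $T=UD$, so that $\Nc=2T^*T$. The next formula is a unitary version of Grangeat's \cite{Gr}.

\begin{lemma}
With $w_t(x)=|x-\gamma(t)|^{1-m-n/2}(x-\gamma(t))^m$, we have
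\begin{equation}\label{T}
Tu(t,\theta)=(2\pi)^{-n/2}\int_0^\infty\!\!\int e^{i\lambda\theta\cdot(\gamma(t)-x)}\lambda^{n/2-1}\langle u(x),w_t(x)\rangle\,dx\,d\lambda .
\end{equation}
\end{lemma}
\begin{proof}
Translate so that $\gamma(t)=0$, and put $g=\langle u,w_t\rangle$. The function
\[
V(y)=\int_0^\infty g(y/\lambda)\lambda^{-n/2-1}d\lambda
\]
is homogeneous of degree $-n/2$ and equals $D_0u$ on the sphere. Its Fourier transform is $\hat V(\theta)=\int_0^\infty\hat g(\lambda\theta)\lambda^{n/2-1}d\lambda$. For a spherical harmonic $Y_k$, the Fourier transform of $|y|^{-n/2}Y_k$ is $(2\pi)^{n/2}i^{-k}|\xi|^{-n/2}Y_k$ \cite[Ch.~IV, \S4]{SW}. Thus $\hat V=(2\pi)^{n/2}UD_0u$ on the sphere.
\end{proof}

So $T$ is a Fourier integral operator of order $-1/2$. Its canonical relation $C$ consists of the points $(t,\theta,\tau,\eta;x,\xi)$ with
\begin{equation}\label{C}
\theta\cdot(\gamma(t)-x)=0,\quad \xi=\lambda\theta,\quad\tau=\lambda\,\theta\cdot\gamma'(t),\quad\eta=\lambda(\gamma(t)-x),\quad\lambda>0 .
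\end{equation}
We regard $B'$ as a subset of a flat torus $\Tb^n$, and $I\times\Sb^{n-1}$ as a subset of a closed $n$-manifold $M$. Let $\Ic^\mu$ consist of the operators in $I^{\mu-1/2}(C)$ with kernel compactly supported over $I^\circ\times\Sb^{n-1}\times B'$, plus smoothing operators. Then
\begin{equation}\label{map}
A\in\Ic^\mu\ \Longrightarrow\ A:H^{r+\mu}(\Tb^n)\to H^r(M)\quad\text{for all }r .
\end{equation}
Indeed, $C$ submerses onto both base manifolds. Since $(t,\theta,\eta)$ are independent on $C$, its cotangent projections have corank at most one. Under these conditions operators of order $-1/2$ are bounded on $L^2$ \cite[Theorem 4.3.2]{Ho}. Where $\theta\cdot\gamma'(t)\ne0$, the left projection is injective and $C$ is a local canonical graph, so there one gains a further half derivative.

\begin{lemma}\label{weight}
Let $K\subset\Gc$ be a closed cone over a compact subset of $B'$. There are a conic neighbourhood $K_1$ of $K$ and positive smooth functions $\rho$ on $T^*\Tb^n\setminus0$ and $\wt\rho$ on $T^*M\setminus0$, homogeneous of degree one, such that
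\[
\rho(x,\xi)=\wt\rho(t,\theta,\tau,\eta)\quad\text{at every point of }C\text{ with }(x,\xi)\in K_1 .
\]
\end{lemma}
\begin{proof}
Fix $(x_0,\theta_0)\in K$ with $|\theta_0|=1$, and put $p_0=\theta_0\cdot x_0$. Near a multiple zero $t_j$, the function $\theta_0\cdot\gamma'(t)$ vanishes to order $k_j-1$. We apply the Malgrange division theorem \cite[\S7.5]{Ho1} to $1$ and to the components of $\gamma$. For each affine function $\ell$ on $\Rb^n$ it gives, near $(t_j,\theta_0)$,
\[
\ell(\gamma(t))=b_j(t,\theta;\ell)\,\theta\cdot\gamma'(t)+\sum_{i=0}^{k_j-2}r_{ji}(\theta;\ell)(t-t_j)^i .
\]
The coefficients are smooth in $(t,\theta)$ and linear in $\ell$, and $r_{ji}(\theta_0;\ell)=(\ell\circ\gamma)^{(i)}(t_j)/i!$.

By the definition of $\Gc$, the functionals $r_{ji}(\theta_0;\cdot)$ and $\ell\mapsto\ell(x_0)$ are linearly independent. So for $\theta$ near $\theta_0$ there is a smooth family $\ell_\theta(y)=\alpha(\theta)\cdot y+\alpha_0(\theta)$ with $\ell_\theta(x_0)=1$ and all $r_{ji}(\theta;\ell_\theta)=0$. Near a transversal zero we can simply divide by $\theta\cdot\gamma'$. By compactness of $I$, we obtain a smooth $b$ with
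\[
\ell_\theta(\gamma(t))=b(t,\theta)\,\theta\cdot\gamma'(t)
\]
whenever $(\theta,\theta\cdot\gamma(t))$ is close to $(\theta_0,p_0)$.

Take a cutoff $c(\theta,p)$ supported close to $(\theta_0,p_0)$ and equal to $1$ there. By \eqref{C}, on $C$ we have
\[
c(\theta,\theta\cdot x)\,|\xi|\,\ell_\theta(x)=c(\theta,\theta\cdot\gamma(t))\,\big(b(t,\theta)\tau-\alpha(\theta)\cdot\eta\big).
\]
The left side is a function of $(x,\xi)$ and equals $1$ at $(x_0,\theta_0)$. The right side is a function of $(t,\theta,\tau,\eta)$.

Choose finitely many such pairs so that the left sides have no common zero on a closed conic neighbourhood $K_1$ of $K$. Let $\rho^2$ and $\wt\rho^{\,2}$ be the sums of squares of the left and right sides. They are positive on the closed cones $K_1$ and $C(K_1)$. Modify them away from these cones so that they are smooth and positive everywhere.
\end{proof}

\section{The principal symbol and ellipticity}\label{s4}
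The symbol in the next lemma is that of \cite[\S4]{KM}, with a cutoff inserted as in \cite{Ka}.

\begin{lemma}\label{symbol}
Let $\chi\in C_c^\infty(I^\circ\times\Sb^{n-1})$ be supported where $\theta\cdot\gamma'(t)\ne0$. Then $T^*\chi T$ is a classical pseudodifferential operator of order $-1$ on $B'$. With $\theta=\xi/|\xi|$, its principal symbol is
\[
A_\chi(x,\xi)=\frac{2\pi}{|\xi|}\sum_{t:\ \theta\cdot(\gamma(t)-x)=0}\chi(t,\theta)\,\frac{w_t(x)\otimes w_t(x)}{|\theta\cdot\gamma'(t)|}.
\]
\end{lemma}
\begin{proof}
The matrix
\[
G(\theta,p,x,y)=\sum_{t:\ \theta\cdot\gamma(t)=p}\chi(t,\theta)\,\frac{w_t(x)\otimes w_t(y)}{|\theta\cdot\gamma'(t)|}
\]
is smooth, and compactly supported in $p$. By \eqref{T}, the kernel of $T^*\chi T$ is $(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}a(x,y,\xi)\,d\xi$, where
\[
a(x,y,\lambda\theta)=\lambda^{-n/2}\int_0^\infty\!\!\int e^{i(\mu-\lambda)(\theta\cdot x-p)}G(\theta,p,x,y)\,dp\;\mu^{n/2-1}d\mu .
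\]
The inner integral decays rapidly in $\mu-\lambda$. Expanding $\mu^{n/2-1}$ at $\mu=\lambda$ shows that $a$ is classical, with leading term $2\pi\lambda^{-1}G(\theta,\theta\cdot x,x,y)$.
\end{proof}

Let $K\subset\Vc$ be a closed cone over $\overline B$. Let $K_1\subset\Vc$ be a closed conic neighbourhood of $K$ with compact base in $B'$. Take a scalar classical operator $\Psi$ of order $0$, with kernel compactly supported in $B'\times B'$, which is microsupported in $K_1$ and microlocally equal to $1$ near $K$. On $\Tb^n$ put $J=(1-\Delta)^{1/2}$ and
\[
Q=\delta^*J^{-3}\delta+(1-\Psi)^*J^{-1}(1-\Psi)+\Pi ,
\]
where $\Pi$ is chosen in the next lemma.

\begin{lemma}\label{ell}
There are $\chi$ as in Lemma \ref{symbol}, with $0\le\chi\le1$, and a nonnegative smoothing operator $\Pi$, such that $E=\Psi^*T^*\chi T\Psi+Q$ is elliptic of order $-1$ and $\langle Eu,u\rangle\ge c\|u\|_{-1/2}^2$ for some $c>0$.
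\end{lemma}
\begin{proof}
By compactness and the definition of $\Vc$, we can choose $\chi$ so that $A_\chi(x,\xi)$ is positive definite on $S^m(\xi^\perp)$ for all $(x,\xi)\in K_1$. The principal symbol of $E$ is a sum of three nonnegative matrices. Suppose a nonzero tensor is a null vector of all three. Then it lies in $S^m(\xi^\perp)$, and $\sigma(\Psi)(x,\xi)=1$, so $(x,\xi)\in K_1$. It is then a null vector of $A_\chi$, which is impossible.

Thus $E-\Pi$ is elliptic and nonnegative. Let $\Pi$ be the orthogonal projection onto its kernel, which is finite dimensional and smooth. Then $J^{1/2}EJ^{1/2}$ is nonnegative and invertible on $L^2$.
\end{proof}

\section{Microlocal inversion}\label{s5}
Now let $K\subset\Vc\cap\Gc$. Take $K_1$ so small that Lemma \ref{weight} applies and that the hyperplanes $x+\xi^\perp$, $(x,\xi)\in K_1$, miss $\gamma(\partial I)$. Choose $\beta\in C_c^\infty(I^\circ)$, equal to $1$ on $\supp\chi$, such that $(1-\beta)T\Psi$ is smoothing. Put
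\[
F=\beta T\Psi\in\Ic^0,\qquad P=F^*F+Q .
\]
Then $P-Q-\frac12\Psi^*\Nc\Psi$ is smoothing. By \eqref{map}, $P$ is bounded on every $H^r$. Since $F^*F\ge F^*\chi F$, Lemma \ref{ell} gives
\begin{equation}\label{coer}
\langle Pu,u\rangle\ge c\|u\|_{-1/2}^2 .
\end{equation}

\begin{proposition}\label{inv}
The operator $P$ is bijective on $C^\infty(\Tb^n)$ and on $\mathcal D'(\Tb^n)$, and $P^{-1}:H^{r+1}\to H^r$ is bounded for every $r\in\Rb$.
\end{proposition}
\begin{proof}
Put $P_\ve=P+\ve J$ for $0\le\ve\le1$. We claim that, for smooth $u$ and $k\ge0$,
\begin{equation}\label{apr}
\|u\|_{k-1/2}\le C_k\|P_\ve u\|_{k+1/2}\qquad\text{uniformly in }\ve .
\end{equation}
For $k=0$ this follows from \eqref{coer}.

For $k>0$, take invertible scalar pseudodifferential operators $W$ on $\Tb^n$ and $\wt W$ on $M$, with principal symbols $\rho^k$ and $\wt\rho^{\,k}$. By Lemma \ref{weight}, the operators
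\[
E_1=\wt WF-FW,\qquad E_2=(\wt W^*)^{-1}FW^*W-FW
\]
have vanishing principal symbol in $\Ic^k$. Hence they belong to $\Ic^{k-1}$, and \eqref{map} gives
\[
\re\langle F^*Fu,W^*Wu\rangle=\re\langle FWu+E_1u,\,FWu+E_2u\rangle\ge\tfrac12\|FWu\|_0^2-C\|u\|_{k-1}^2 .
\]
Since $W^*[W,Q]$ has order $2k-2$,
\[
\re\langle Qu,W^*Wu\rangle\ge\langle QWu,Wu\rangle-C\|u\|_{k-1}^2 .
\]
In the same way, and then by interpolation,
\[
\re\langle Ju,W^*Wu\rangle\ge c\|u\|_{k+1/2}^2-C\|u\|_k^2\ge-C'\|u\|_{k-1}^2 .
\]
We add these inequalities and apply \eqref{coer} to $Wu$:
\[
c\|u\|_{k-1/2}^2\le\re\langle P_\ve u,W^*Wu\rangle+C\|u\|_{k-1}^2\le C\|P_\ve u\|_{k+1/2}\|u\|_{k-1/2}+C\|u\|_{k-1}^2 .
\]
The last term is at most $\frac c2\|u\|_{k-1/2}^2+C\|u\|_{-1/2}^2$. So \eqref{apr} follows from the case $k=0$.

Let $h$ be smooth and $\ve>0$. The Lax--Milgram theorem gives $u_\ve\in H^{1/2}$ with $P_\ve u_\ve=h$. Since $\ve Ju_\ve=h-Pu_\ve$ and $P$ preserves every $H^r$, the field $u_\ve$ is smooth. By \eqref{apr}, a sequence $u_\ve$ with $\ve\to0$ converges in $C^\infty$ to a solution of $Pu=h$. Thus $P$ is bijective on $C^\infty$, and the bound on $P^{-1}$ holds for $r\ge-1/2$. As $P$ is symmetric, duality gives the remaining assertions.
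\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $WF(f)\subset K$, and let $\wt f$ be as in Lemma \ref{gauge}. Then $WF(\wt f)\subset K$, and both $\delta\wt f$ and $(1-\Psi)\wt f$ are smooth. Hence $Q\wt f$ is smooth. Also $\Nc\wt f=\Nc f$, so
\[
P\wt f-\tfrac12\Psi^*\Nc f\in C^\infty .
\]
By Proposition \ref{inv}, the operator $\Bc=\frac12\varphi P^{-1}\Psi^*$ has the stated continuity, and $\Bc\Nc f-\varphi\wt f$ is smooth. Finally, $\varphi\wt f-f^s$ is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
Let $\Psi_0$ be a scalar operator of order $0$, with kernel compactly supported in $B\times B$, microsupported in $K$ and equal to $1$ near $(x_0,\xi_0)$. The hypothesis and the closed graph theorem give $\varphi_1\in C_c^\infty(B')$ such that, for smooth $u$,
\[
\|(\Psi_0u)^s\|_{L^2(B)}\le C\|\varphi_1\Nc\Psi_0u\|_1+C\|u\|_{-1}.
\]
Suppose that $(x_0,\xi)$ is close to $(x_0,\xi_0)$ and has only transversal zeros. Then $\Nc$ acts near $(x_0,\xi)$ as a pseudodifferential operator, with symbol $2A_1$ given by Lemma \ref{symbol} with $\chi=1$ at these zeros. Testing on wave packets concentrated at $(x_0,\xi)$ gives
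\[
|e|\le C|A_1(x_0,\xi)e|\qquad\text{for }e\in S^m(\xi^\perp),
\]
with $C$ independent of $\xi$.

Since $(x_0,\xi_0)\in\Gc$, there is $\zeta$ with $\zeta\cdot(\gamma(t_j)-x_0)=\xi_0\cdot\gamma''(t_j)$ at every double zero $t_j$. For $\xi=\xi_0+\ve\zeta$ with small $\ve>0$, there are no zeros near the $t_j$. As $\ve\to0$, $A_1(x_0,\xi)$ therefore tends to the sum over the transversal zeros of $(x_0,\xi_0)$. This sum is injective on $S^m(\xi_0^\perp)$, which means that $(x_0,\xi_0)\in\Vc$.
\end{proof}

\section{Exact inversion}\label{s6}
We first prove uniqueness. The proof combines analytic dependence on the source, as in \cite{HSSW}, with a Holmgren argument in the spirit of \cite{BQ}. The curve itself need not be analytic.

\begin{proposition}\label{uniq}
Suppose that $\overline B\times\{\xi_0\}\subset\Vc$ for one $\xi_0$. If $f\in\Ec'(B)$ and $\Rc f=0$, then $f^s=0$.
\end{proposition}
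\begin{proof}
\emph{Step 1: analytic arcs of sources.} The set $Z=\{a\notin\overline B:D_af=0\}$ contains the curve. It is the common zero set of the analytic functions $a\mapsto\int D_af\,q\,d\om$, where $q$ ranges over the polynomials.

Given an interval in $I$, choose a connected analytic submanifold $\Sigma\subset\Rb^n\setminus\overline B$ of least dimension that contains $\gamma(I')$ for some open subinterval $I'$. An analytic function on $\Sigma$ that vanishes on $\gamma(I')$ vanishes identically. Otherwise, let $k$ be its least order of vanishing along $\gamma(I')$. One of its derivatives of order $k-1$ would locally define a smaller $\Sigma$.

Hence $\Sigma\subset Z$. So for $t$ in an open dense set $I_0\subset I$, there is an analytic arc in $Z$ through $\gamma(t)$ with velocity $\gamma'(t)$.

\emph{Step 2: a differential equation.} Let $\mathsf Rf(\xi,p)=\int f(x)\delta(p-\xi\cdot x)dx$ be the componentwise Radon transform, and put $\Phi=\partial_p^{n-2}\mathsf Rf$. Polar coordinates about $a\notin\overline B$ give
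\[
\dv_\xi^m\big[\Phi(\xi,\xi\cdot a)\big]=(-1)^n\int_{\Sb^{n-1}}D_af(\om)\,\delta^{(n+m-2)}(\xi\cdot\om)\,d\om .
\]
Write $\Phi=\Phi^s+\xi\odot V$ with $\Phi^s=\pi(\xi)\Phi$. The field $V_a(\xi)=V(\xi,\xi\cdot a)$ is homogeneous of degree $-n$. Hence $\dv^m(\xi\odot V_a)=\dv^{m-1}(n+\xi\cdot\partial_\xi)V_a=0$, and so
\begin{equation}\label{pde}
\langle(\partial_\xi+a\partial_p)^m,\Phi^s\rangle=0\quad\text{on }p=\xi\cdot a,\qquad a\in Z .
\end{equation}
These identities extend from smooth fields to distributions by continuity.

\emph{Step 3: choice of a supporting hyperplane.} Suppose $f^s\ne0$. Then $g=\Delta^mf^s$ is a nonzero element of $\Ec'(B)$. Let $h(\xi)=\max_{x\in\supp g}\xi\cdot x$. We have $\mathsf Rg=|\xi|^{2m}\partial_p^{2m}\pi(\xi)\mathsf Rf$, and $\mathsf Rf$ is compactly supported in $p$. Therefore $\Phi^s=0$ for $p>h(\xi)$.

Pick a point $\xi_*$ near $\xi_0$ at which $h$ is differentiable. Then $\nabla h(\xi_*)\in B$, so $(\nabla h(\xi_*),\xi_*)\in\Vc$. The corresponding $L$ transversal zeros extend to continuous solutions $t_j(\xi)$ of $\xi\cdot\gamma(t)=h(\xi)$ near $\xi_*$.

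No $t_j$ is constant on an open set, since that would give $\nabla h=\gamma(t_j)\notin B$. Hence each $t_j^{-1}(I_0)$ is open and dense near $\xi_*$. By Alexandrov's theorem we can choose $\xi_1$ in all these sets, arbitrarily near $\xi_*$, at which the convex function $h$ has a second order expansion. Put $x_1=\nabla h(\xi_1)$. Since $\nabla h$ is continuous on its domain, the vectors $x_1-\gamma(t_j(\xi_1))$ are still generic.

\emph{Step 4: unique continuation.} By Step 1 there are analytic arcs in $Z$ through the points $\gamma(t_j(\xi_1))$, transversal to $\xi_1^\perp$. For $(\xi,p)$ near $(\xi_1,h(\xi_1))$, the hyperplane $\xi\cdot x=p$ meets them at points $a_j(\xi,p)$ that depend analytically on $(\xi,p)$.

Expand $\Phi^s$ in an analytic frame $e_i(\xi)$ of $S^m(\xi^\perp)$. The equations \eqref{pde} with $a=a_j(\xi,p)$ form an $L\times L$ system of order $m$ with analytic coefficients. For large $C$, the solution vanishes above the paraboloid
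\[
p=h(\xi_1)+x_1\cdot(\xi-\xi_1)+C|\xi-\xi_1|^2 .
\]
At the conormal $(-x_1,1)$ the principal symbol is the invertible matrix $\langle(a_j-x_1)^m,e_i\rangle$. Holmgren's theorem for noncharacteristic analytic systems gives $\Phi^s=0$ near $(\xi_1,h(\xi_1))$.

Thus, for some $\ve>0$, we have $\mathsf Rg(\xi,p)=0$ for all $\xi$ near $\xi_1$ and $p>h(\xi_1)-\ve$. For a compactly supported distribution, this implies $g=0$ on $\{\xi_1\cdot x>h(\xi_1)-\ve\}$, by the support theorem of \cite{BQ}. This contradicts the definition of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Use the construction of \S\ref{s4} with $K=\overline B\times(\Rb^n\setminus0)$. Let $\Psi$ be multiplication by a cutoff that equals $1$ near $\overline B$ and is supported close to $\overline B$. In Lemma \ref{gauge}, take $\varphi$ supported in a concentric ball on which $\Psi=1$. Since $\Vc$ is open, we may assume that Proposition \ref{uniq} applies to that ball. Now $\Psi\wt f=\wt f$, and Lemma \ref{gauge} gives $\|Q\wt f\|_{r+1}\le C\|\wt f\|_{r-1}$.

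(a) The operator $E$ is elliptic, and $\Psi^*T^*\chi$ maps $H^{r+1/2}$ to $H^{r+1}$. Hence $\Rc f\in H^{r+1/2}$ implies $\wt f\in H^r$, and
\begin{equation}\label{est}
\|\wt f\|_r\le C\big(\|\Rc f\|_{r+1/2}+\|\wt f\|_{r-1}\big).
\end{equation}
We remove the last term by the usual compactness argument (cf.\ \cite{SU}). Suppose that $\|\wt f_k\|_r=1$ and $\|\Rc f_k\|_{r+1/2}\to0$. A subsequence of $\wt f_k$ converges in $H^{r-1}$ to some $u$, and $u\ne0$ by \eqref{est}. Since $\Rc u=0$, Proposition \ref{uniq} gives $u^s=0$. Thus $f_k^s\to0$ in $H^{r-1}$, and Lemma \ref{gauge} gives $u=0$, a contradiction. We conclude that
\begin{equation}\label{stab}
\|f^s\|_r\le\|\wt f\|_r\le C\|\Rc f\|_{r+1/2}.
\end{equation}

(b) Let $f\in\Ec'(B)\cap L^2$, and write $\Nc f=h+\Rc^*g$ on $B'$ in any way, with $h\in H^{1/2}(B')$ and $g\in L^2$. By \eqref{stab} with $r=-1/2$,
\[
\|\Rc f\|_0^2=\langle h,\wt f\,\rangle+\langle g,\Rc f\rangle\le C\big(\|h\|_{1/2}+\|g\|_0\big)\|\Rc f\|_0 .
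\]
Hence $\|f^s\|_{-1/2}\le C\|\Nc f\|_{\mathcal H}$. So $\Nc f\mapsto f^s$ is well defined and bounded on a subspace of $\mathcal H$. Extend it by continuity, and by zero on the orthogonal complement.

(c) Proposition \ref{inv} gives \eqref{est} with $\|\Nc f\|_{H^{r+1}(B')}$ in place of $\|\Rc f\|_{r+1/2}$. In the compactness argument, the limit $u$ now satisfies $\Nc u=0$ on $B'$, and $\delta u$ is smooth by Lemma \ref{gauge}. So $Pu$ is smooth, hence $u$ is smooth, and $\|\Rc u\|_0^2=\langle\Nc u,u\rangle=0$. As in (a), we obtain $\|f^s\|_r\le C\|\Nc f\|_{H^{r+1}(B')}$. Define $\Bc$ as in (b).
\end{proof}

\section{Some examples}\label{s7}
Curves satisfying the hypothesis of Theorem \ref{T2} are easy to construct. For each $i\le n$, take a bundle of long segments parallel to $e_i$ and away from $\overline{B'}$, through a finite subset of $e_i^\perp$ that lies on no hypersurface of degree $m$. Every hyperplane meeting $\overline B$ crosses one of the bundles in a set that lies on no cone of degree $m$. Any curve outside $\overline{B'}$ containing these segments will do.

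The rest of this section proves Theorem \ref{T3}. We use twice the fact that a smooth field with a nonzero line integral has $f^s\ne0$.

\subsection{Kirillov--Tuy curves in a submanifold}
\begin{lemma}\label{curve}
Let $Z\subset\Rb^n\setminus\{o\}$ be a connected analytic submanifold of dimension at least $2$. Assume the following.
\begin{enumerate}
\item[(i)] Every hyperplane through $o$ meets $Z$ transversally at some point.
\item[(ii)] For a dense set of hyperplanes $H$, every nonempty open subset of $Z\cap H$ contains $L$ points whose directions from some $x\in H$ are generic.
\end{enumerate}
Then $Z$ contains an admissible analytic curve that satisfies the Kirillov--Tuy condition for a small ball about $o$.
\end{lemma}
\begin{proof}
By ``crossing'' we mean a transversal intersection at an interior point of an arc. By (i), $Z$ lies in no hyperplane. By (i) and compactness, there are finitely many arcs in $Z$ such that every hyperplane through $o$ crosses one of them. This property is stable under $C^1$-small perturbations.

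We first make the arcs disjoint. Replace each by $n+1$ disjoint nearby copies. Perturb them so that they meet in finitely many points, no $n+1$ of which lie in a hyperplane. Every hyperplane through $o$ then has a crossing away from these points. By compactness we may delete small neighbourhoods of the points.

Thicken the resulting arcs to disjoint tubes in $Z$, foliated by parallel arcs. Each hyperplane through $o$ has a connected neighbourhood $\mathcal U$ whose members cross a fixed open family of leaves. Choose $H_1\in\mathcal U$ as in (ii). Choose $L$ of these leaves whose intersections with $H_1$ are generic from some $x_1\in H_1$.

Finitely many sets $\mathcal U$ cover all hyperplanes meeting a small ball about $o$. Join the finitely many chosen leaves into one embedded arc in $Z$. Approximate it in $C^1$ by an analytic arc $\gamma\subset Z$, so that the crossings persist.

For each $\mathcal U$, the crossing points $a_j(H)$ are analytic in $H$. The Gram determinant of the tensors $(x-a_j(H))^m$ is analytic on the connected manifold $\{(H,x):x\in H\in\mathcal U\}$, and it is nonzero at $(H_1,x_1)$. So it is nonzero almost everywhere, which is the Kirillov--Tuy condition. Finally, a compact analytic arc that lies in no hyperplane meets hyperplanes in a bounded number of points.
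\end{proof}

\subsection{Case (a): a point singularity}
Let $\Phi\ne0$ be a form of degree $m$ that vanishes on the curve. Regard $\Phi$ as a constant tensor, and let $f=\Phi\,\delta_0$. The only line from a source $a$ that meets $\supp f$ has direction $a$, and $\Phi(a)=0$. So $\Rc f=0$. On the other hand, $\widehat{f^s}=\pi(\xi)\Phi$ is homogeneous of degree $0$ and not identically zero. Thus $f^s$ is not smooth.

For $n\ge4$, take $\Phi=(x_1x_2+x_3x_4)x_1^{m-2}$. Let $Z$ be the regular part of the cone $x_1x_2+x_3x_4=0$, which is connected. The quadratic form is indefinite on every hyperplane through $0$, and this gives (i). For almost every $H$, the set $Z\cap H$ is a hypersurface of $H$. Any open piece of it fills an open set of directions from a suitable $x\in H$, and this gives (ii). Now apply Lemma \ref{curve}.

For $n=3$, take $\Phi=x_1^{m-1}x_2$ and the unit ball $B$. Draw a spiral with $m+2$ turns in $\{x_1=0,\ 2<|x|<3\}$, and another in $\{x_2=0,\ 4<|x|<5\}$. Join them inside these two planes, passing from one plane to the other along the $x_3$-axis. If we use finitely many convex arcs and segments, the curve is admissible.

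Almost every plane meeting $B$ cuts one of the two coordinate planes in a line at distance at most $\sqrt2$ from $0$. This line contains at least $m+1$ points of the spiral. From any $x$ off the line, their directions are pairwise independent, and hence generic.

\subsection{Case (b): $n\ge5$ and $m=2$}
Use homogeneous coordinates $(X,z)$ on $\Rb\mathbb P^n$, where $X$ is a $2\times3$ matrix and $z\in\Rb^{n-5}$. Let $G_0,G_1,G_2$ be the $2\times2$ minors of $X$, with $G_0=X_{11}X_{22}-X_{12}X_{21}$. Let
\[
G_3=(X_{11}-X_{22})^2+X_{12}^2+X_{21}^2+|z|^2-X_{13}^2-X_{23}^2 .
\]
Let $o$ be the point with $X_{11}=X_{22}=1$ and all other coordinates zero. On $\{G_0\ne0\}$ put $g=(G_1,G_2,G_3)/G_0$. The equations $g_1=g_2=0$ say that $X_{13}=X_{23}=0$. Hence $g^{-1}(0)=\{o\}$. At points near $o$, other than $o$, of the subspace $X_{13}=X_{23}=0$, the differential $dg$ has rank $3$.

\emph{The source manifold.} Substituting $X_{ij}=u_iv_j$ turns $G_3$ into
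\[
\wt G=(u_1^2+u_2^2)(v_1^2+v_2^2-v_3^2)-2u_1u_2v_1v_2+|z|^2 .
\]
Normalize $|u|=1$ and $v_3=1$. Then $\wt G=0$ says that $\sigma=(v_1,v_2,z)$ lies on an ellipsoid $\mathcal S_u\subset\Rb^{n-3}$ centred at $0$. The pairs $(u,\sigma)$ doubly cover a compact connected analytic manifold $\overline Z\subset\Rb\mathbb P^n$ of dimension $n-3$, on which all $G_i$ vanish.

Every hyperplane meets $\overline Z$ transversally somewhere. Indeed, its equation becomes $c\cdot u+l_u(\sigma)=0$, with $l_u$ linear. If $l_u\ne0$ for some $u\perp c$, any $\sigma\in\mathcal S_u\cap\ker l_u$ gives a transversal point. Otherwise $c\ne0$, and we take $u\perp c$. Let $l_u'$ be the derivative of $l_u$ along the circle, and take $\sigma\in\mathcal S_u\cap\ker l_u'$. At this point the equation holds, and its derivative along the circle is $\pm|c|\neq0$.

\emph{Quadrics through a hyperplane section.} The ring $\Cb[X,z]/(G_0,G_1,G_2)$ is Cohen--Macaulay \cite[\S18.5]{Ei}. It is the subring $\Cb[u_iv_j,z]$ of invariants of $(u,v)\mapsto(\lambda u,v/\lambda)$ in $\Cb[u,v,z]$. As a quadratic form in $(v,z)$, the invariant $\wt G$ has rank at least $3$ over $\Cb(u)$ and has coprime coefficients. So it is irreducible. It follows that $\Cb[X,z]/(G_0,\dots,G_3)$ is a Cohen--Macaulay domain, defining a projective variety of dimension $n-3\ge2$.

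By Bertini's theorem, a generic hyperplane section of this variety is irreducible and generically reduced. By the Cohen--Macaulay property, its homogeneous ideal is generated by the restrictions of the $G_i$. For generic real $H$, a nonempty open subset of $\overline Z\cap H$ has real dimension $n-4$, so it is Zariski dense in the section. Therefore:
\begin{quote}
$(*)$ For generic $H$, every quadric in $H$ containing a nonempty open subset of $\overline Z\cap H$ is a linear combination of the $G_i|_H$.
\end{quote}

Suppose that such a quadric $\sum c_iG_i|_H$ is a cone with vertex $x$, where $G_0(x)\ne0$. Then $c_0+\sum_{i\ge1}c_ig_i$ vanishes at $x$ together with its differential along $H$. For generic $(H,x)$ the restriction of $dg(x)$ to $H$ has rank $3$, and so $c=0$. This is condition (ii) of Lemma \ref{curve}.

\emph{The affine chart.} The hyperplane $X_{13}=0$ is transversal to $\overline Z$, and its complement in $\overline Z$ is connected. Take a nearby generic hyperplane $H_\infty\not\ni o$ as the hyperplane at infinity. Then $Z=\overline Z\setminus H_\infty$ is connected.

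No nonempty open subset of $\overline Z\cap H_\infty$ lies in a second hyperplane. Otherwise it would lie on $n>4$ independent quadrics of $H_\infty$, contrary to $(*)$. So the transversal points found above can be taken in $Z$, and (i) holds. Lemma \ref{curve} provides $\gamma\subset Z$ and a ball $B$ about $o$. We shrink $B$ so that $G_0\ne0$ on $\overline B$.

\emph{The field.} In the affine chart $G=(G_0,\dots,G_3)$ is a quadratic polynomial map. Let $q(\om)$ be its quadratic part, and normalize the chart so that $G_0(o)=1$. Let $\phi\neq0$ be a radial nonincreasing bump on $\Rb^3$, and set
\[
\psi(G)=G_0\,\phi\Big(\frac{(G_1,G_2,G_3)}{\ve G_0}\Big).
\]
This function is homogeneous of degree one. Define $f$ by
\[
\langle f(x),\om^2\rangle=q(\om)\cdot(\nabla\psi)(G(x))\quad\text{in }B,
\]
and by zero elsewhere. Since $g^{-1}(0)=\{o\}$, we have $f\in C_c^\infty(B)$ for small $\ve$.

For $a\in Z$ we have $G(a+s\om)=s(b+sq(\om))$ with $b$ independent of $s$. Inside $B$, homogeneity gives
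\[
\langle f(a+s\om),\om^2\rangle=\frac{d}{ds}\,\psi\big(b+sq(\om)\big).
\]
The function on the right that is differentiated vanishes near $\partial B$. So $\Rc f=0$.

Now take a line $o+s\om$ in the subspace $X_{13}=X_{23}=0$. On it $G_1=G_2=0$ and $G_3=s^2q_3(\om)$, with $q_3(\om)>0$. After substituting $s=\sqrt\ve\,s'$, the integral of $f$ over this line is
\[
\ve^{-1/2}\Big(q_3(\om)\int\partial_3\phi\big(0,0,q_3(\om)s'^2\big)\,ds'+o(1)\Big).
\]
This is negative for small $\ve$. Hence $f^s\ne0$.

\subsection{Case (c): $n\ge4$ and $m\ge3$}
We may place some sources at infinity. Indeed, let $\Gamma$ be a projective map with denominator $h$. Then $f\mapsto h^{2m-2}\Gamma^*f$ preserves line integrals up to nonzero factors, and $\Gamma$ preserves genericity of directions. At the end we send a generic hyperplane to infinity, which makes all source lines finite.

Write points as $(y,z)$ and directions as $(\eta,\zeta)$, in $\Rb^{n-1}\times\Rb$. Put
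\[
\lambda_k(\eta)=\eta_1-k\eta_2+k^2\eta_3,\qquad\nu=\prod_{k=0}^{m-2}\lambda_k,\qquad\mu=\prod_{k=m-1}^{2m-2}\lambda_k,\qquad\varrho=\frac\nu\mu .
\]
Any three of the $\lambda_k$ are independent. As sources we take the two lines $\{y=0\}$ and $\{y=e_1\}$, together with the set at infinity
\[
Z_\infty=\{\mu(\eta)=\zeta\nu(\eta)=0\}.
\]
The set $Z_\infty$ is a finite union of projective spaces of dimension $n-3\ge1$. Replace each of these spaces by finitely many concurrent lines in it, chosen so that a form of degree $m$ vanishing on their generic hyperplane section vanishes on the section of the whole space. For this, join one point to a set that determines forms of degree $m$ on a complementary subspace. Our curve is the union of all these lines.

\emph{The Kirillov--Tuy condition.} Take a generic $H$ with normal $\xi=(\xi',\xi_n)$. Use $\eta$ as the coordinate on $\xi^\perp$, so that $\zeta=\zeta(\eta)=-\xi'\cdot\eta/\xi_n$. Let $\Phi$ be a form of degree $m$ on $\xi^\perp$ that vanishes on the directions from $x=(y,z)\in H$ to all sources in $H$.

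For each factor $\lambda_i$ of $\mu$, we have $\Phi=c_i\zeta\nu$ on $\{\lambda_i=0\}$. Since $\zeta\nu\not\equiv0$ on $\{\lambda_i=\lambda_j=0\}$, the constants $c_i$ agree. So $\Phi=c\,\zeta\nu+c'\mu$. The form $\Phi$ also vanishes at $\eta=y$ and at $\eta=y-e_1$. For generic $y$ this forces $\Phi=0$, unless
\[
\xi'\cdot\big(\varrho(y)y-\varrho(y-e_1)(y-e_1)\big)=0 .
\]
That equation fails for generic $(\xi',y)$. So the Kirillov--Tuy condition holds for every ball.

\emph{The field.} Near $o=(e_1+e_2,0)$ use the coordinates
\[
\alpha=\frac{y_1}{y_2},\qquad\beta=\frac{y_1-1}{y_2},\qquad y'=\frac{(y_3,\dots,y_{n-1})}{y_2},\qquad z .
\]
At $o$ we have $(\alpha,\beta,y',z)=(1,0,0,0)$. Put
\[
\Theta=\int_\beta^\alpha\varrho(\tau,1,y')\,d\tau .
\]
Because $m\ge3$, the function $\varrho(\tau,1,0)$ has simple zeros at $\tau=0$ and $\tau=1$, and no other zero or pole in $[0,1]$. So $\Theta$ has a nondegenerate extremum in $(\alpha,\beta)$ at $o$. Thus $o$ is an isolated point of its fibre under the map $(\Theta,y',z)$. We can therefore choose a smooth $u\not\equiv0$, supported in an arbitrarily small ball about $o$, which in that ball is a function of $(\Theta,y',z)$.

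In these coordinates $y\cdot\nabla_y=y_2^{-1}\partial_\beta$ and $(y-e_1)\cdot\nabla_y=-y_2^{-1}\partial_\alpha$. Hence both $\varrho(y)\,y\cdot\nabla_y$ and $\varrho(y-e_1)\,(y-e_1)\cdot\nabla_y$ annihilate $y'$ and $z$, and both send $\Theta$ to $-y_2^{-2}\varrho(\alpha,1,y')\varrho(\beta,1,y')$. We may thus define
\[
u_1=\varrho(y)\,y\cdot\nabla_yu=\varrho(y-e_1)\,(y-e_1)\cdot\nabla_yu,
\]
\[
\langle f,(\eta,\zeta)^m\rangle=\mu(\eta)\,u_1+\zeta\nu(\eta)\,\partial_zu .
\]

The integrand vanishes identically on lines with direction in $Z_\infty$. On a line from $\{y=0\}$ or $\{y=e_1\}$ through the support, $\eta$ is a nonzero multiple of $y$ or of $y-e_1$, respectively. Since $\varrho$ is homogeneous of degree $-1$, the integrand on such a line is
\[
\nu(\eta)\,(\eta\cdot\nabla_y+\zeta\partial_z)u ,
\]
which integrates to zero. So $\Rc f=0$.

Finally, $u_1\not\equiv0$, since $u$ is nonzero and compactly supported. On a line with $\zeta=0$, the integral of $f$ is $\mu(\eta)$ times that of $u_1$. The scalar ray transform in the hyperplanes $z=\mathrm{const}$ is injective, so some such integral is nonzero. Hence $f^s\ne0$, and Theorem \ref{T3} is proved. \qed

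\begin{thebibliography}{99}
\bibitem{BS} H.~P. Boas and E.~J. Straube, Sobolev estimates for the $\bar\partial$-Neumann operator on domains in $\Cb^n$ admitting a defining function that is plurisubharmonic on the boundary, \emph{Math. Z.} 206 (1991), 81--88.
\bibitem{BQ} J.~Boman and E.~T. Quinto, Support theorems for real-analytic Radon transforms, \emph{Duke Math. J.} 55 (1987), 943--948.
\bibitem{De} A.~Denisjuk, Inversion of the x-ray transform for 3D symmetric tensor fields with sources on a curve, \emph{Inverse Problems} 22 (2006), 399--411.
\bibitem{Ei} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.
\bibitem{FLU} D.~Finch, I.-R. Lan and G.~Uhlmann, Microlocal analysis of the X-ray transform with sources on a curve, in \emph{Inside Out}, MSRI Publ. 47, 2003.
\bibitem{Gr} P.~Grangeat, Mathematical framework of cone beam 3D reconstruction via the first derivative of the Radon transform, Lecture Notes in Math. 1497, Springer, 1991.
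\bibitem{GU} A.~Greenleaf and G.~Uhlmann, Nonlocal inversion formulas for the X-ray transform, \emph{Duke Math. J.} 58 (1989), 205--240.
\bibitem{HSSW} C.~Hamaker, K.~T. Smith, D.~C. Solmon and S.~L. Wagner, The divergent beam X-ray transform, \emph{Rocky Mountain J. Math.} 10 (1980), 253--283.
\bibitem{Ho} L.~H\"ormander, Fourier integral operators I, \emph{Acta Math.} 127 (1971), 79--183.
\bibitem{Ho1} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Ka} A.~Katsevich, Reconstruction algorithms for a class of restricted ray transforms without added singularities, arXiv:1603.07617.
\bibitem{KN} J.~J. Kohn and L.~Nirenberg, Non-coercive boundary value problems, \emph{Comm. Pure Appl. Math.} 18 (1965), 443--492.
\bibitem{KM} V.~P. Krishnan and R.~K. Mishra, Microlocal analysis of a restricted ray transform on symmetric $m$-tensor fields in $\Rb^n$, \emph{SIAM J. Math. Anal.} 50 (2018); arXiv:1808.00644.
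\bibitem{KMS} V.~P. Krishnan, R.~K. Mishra and S.~K. Sahoo, Microlocal inversion of a 3-dimensional restricted transverse ray transform on symmetric tensor fields, \emph{J. Math. Anal. Appl.} 495 (2021).
\bibitem{Mi} R.~K. Mishra, Full reconstruction of a vector field from restricted Doppler and first integral moment transforms in $\Rb^n$, arXiv:1908.10984.
\bibitem{Ra} K.~Ramaseshan, Microlocal analysis of the Doppler transform on $\Rb^3$, \emph{J. Fourier Anal. Appl.} 10 (2004), 73--82.
\bibitem{Sh} V.~A. Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, 1994.
\bibitem{SU} P.~Stefanov and G.~Uhlmann, Stability estimates for the X-ray transform of tensor fields and boundary rigidity, \emph{Duke Math. J.} 123 (2004), 445--467.
\bibitem{SW} E.~M. Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton, 1971.
\bibitem{Th} C.~Thakkar, Microlocal inversion of a restricted mixed ray transform for second-order tensor fields in $\Rb^3$, \emph{Anal. Math. Phys.} 15 (2025).
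\bibitem{Ve} L.~B. Vertgeim, Integral geometry problems for symmetric tensor fields with incomplete data, \emph{J. Inverse Ill-Posed Probl.} 8 (2000).
\end{thebibliography}
\end{document}
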